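\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hb}{\overline{H}}

\begin{document}

\title{A Short Proof of Secondary Homological Stability for Unordered Configuration Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Himes showed that the relative homology of the unordered configuration spaces of a connected manifold is itself stable in a range. For a closed manifold, most of his argument goes into building stabilization maps. We define such maps by a one-line formula on singular chains. Stability for open and closed manifolds then follows from the case of $\R^n$ by a single excision argument. Two of the ranges stated by Himes are too large. We give counterexamples, prove corrected versions of these two ranges, and prove all the other cases as stated.
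\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a space $M$, let $\Conf_k(M)$ be the set of $k$-element subsets of $M$, topologized as a quotient of the space of $k$-tuples of distinct points, and let $\Conf(M)=\bigsqcup_{k\geq 0}\Conf_k(M)$. This paper gives a short proof of Himes's secondary stability theorems for these spaces \cite[Theorems 1.1 and 1.2]{Him}. Throughout, $M$ is a connected, second countable topological manifold without boundary, of dimension $n\geq 2$. It is \emph{closed} if it is compact and \emph{open} otherwise. Homology has coefficients in a ring $R$, which is $\Z$ or $\F_p$.

\subsection{Homological Stability}
If $M$ is open, pushing configurations inward along a ray frees a ball. Filling this ball with a cycle $v\in C_a(\Conf_b(\R^n))$ defines a chain map
\[
t_v\colon C_*(\Conf_k(M))\to C_{*+a}(\Conf_{k+b}(M)).
\]
For the class $e$ of a single point, McDuff \cite{McD} and Segal \cite{Seg} showed that $t_e$ is a homology isomorphism in a range growing with $k$. A closed manifold has no such ray, and integral stability already fails for $S^2$. What survives is stability when $R=\F_2$ or $n$ is odd, and periodicity with period $p$ when $R=\F_p$; see \cite{RW,Nag,CP,KM16}.

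\subsection{Secondary Homological Stability}\label{sub:secondary}
Secondary stability was discovered for mapping class groups by Galatius--Kupers--Randal-Williams \cite{GKRW}. Here it concerns the homology $H_*(\Conf_k(M),\Conf_{k-1}(M))$ of the mapping cone of $t_e$. If $t_e$ and $t_z$ are formed along disjoint rays, they commute, so $t_z$ acts on these groups.

Two classes $z$ occur. One is the \emph{half twist}, the image of a generator of $H_1(\Conf_2(\R^n);\Z)=H_1(\R P^{n-1};\Z)$. The other, for $p$ odd, is Cohen's class $y_1\in H_{2p-2}(\Conf_{2p}(\R^2);\F_p)$. Put
\[
g_p(k)=\frac{p^2-1}{p^2}\,k-\frac{2p^2-2p-2}{p^2}.
\]
Call a pair $(i,k)$ \emph{exceptional} if $R=\Z$, $n=2$, and $(i,k)=(4m+1,6m+2)$ for some $m\geq 0$.

\begin{theorem}\label{thm:open}
Suppose that $M$ is open.
\begin{enumerate}
\item Take $R=\F_2$ or $R=\Z$, and let $z$ be the half twist. Put $s=2/3$ if $R=\Z$ and $n=2$, and $s=3/4$ otherwise. Then
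\[
t_z\colon H_i(\Conf_k(M),\Conf_{k-1}(M))\to H_{i+1}(\Conf_{k+2}(M),\Conf_{k+1}(M))
\]
is surjective for $i\leq sk$. It is bijective if $i<sk$ and $(i,k)$ is not exceptional.
\item Take $n=2$, $R=\F_p$ with $p$ odd, and $z=y_1$. Then
\[
t_z\colon H_i(\Conf_k(M),\Conf_{k-1}(M))\to H_{i+2p-2}(\Conf_{k+2p}(M),\Conf_{k+2p-1}(M))
\]
is bijective for $i\leq g_p(k)$.
\end{enumerate}
\end{theorem}

\subsection{Periodic Secondary Homological Stability}
For closed $M$, the maps must be constructed before the relative groups make sense. Section~\ref{sec:closed} constructs a chain-level map $t_e$ or $t_{e^p}$, whose cone defines the relative groups below, and a map $t_z$ on this cone. They extend the usual stabilization maps of the punctured manifold.

\begin{theorem}\label{thm:closed}
Suppose that $M$ is closed.
\begin{enumerate}
\item Assume that $R=\F_2$ or that $n$ is odd, and let $z$ be the half twist. Then
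\[
t_z\colon H_i(\Conf_k(M),\Conf_{k-1}(M))\to H_{i+1}(\Conf_{k+2}(M),\Conf_{k+1}(M))
\]
is surjective for $i\leq 3k/4$ and bijective for $i<3k/4$.
\item Take $n=2$, $R=\F_p$ with $p$ odd, and $z=y_1$. Then
\[
t_z\colon H_i(\Conf_k(M),\Conf_{k-p}(M))\to H_{i+2p-2}(\Conf_{k+2p}(M),\Conf_{k+p}(M))
\]
is surjective for $i<g_p(k-p+1)+2-2/p$ and bijective for $i<g_p(k-p+1)+1-2/p$. In particular, it is bijective for $i\leq g_p(k-p+1)$.
\end{enumerate}
\end{theorem}

These theorems assert less than the statements in \cite{Him} in exactly two places, and in both the stronger statement is false. First, \cite{Him} does not exclude the exceptional pairs. At each of them, injectivity fails for $M=\R^2$ (Remark~\ref{rem:exceptional}). Second, \cite{Him} states Theorem~\ref{thm:closed}(2) with the range $g_p(k)$. This fails for $M=S^2$ and $p=5$, however the maps are defined (Remark~\ref{rem:sphere}). Our bound for surjectivity in Theorem~\ref{thm:closed}(2) is sharp for every odd $p$ (Remark~\ref{rem:sharp}).

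\subsection{Sketch of the Proof}
Let $B_0\subset B\subset M$ be concentric balls. Let $\delta$ be an $n$-chain in which one point sweeps across $B_0$, and let $\sigma=\partial\delta$. Write juxtaposition for union of configurations. At most one point of a configuration lies at the center of $B$. So, by excision, it is enough to consider chains $\xi+\eta\delta$ in which $\xi$ avoids $B_0$ and $\eta$ avoids $B$. If $v$ is a cycle in $\Conf(B_0)$ and $\sigma v=\partial w$ in $\Conf(B)$, then
\[
\xi+\eta\delta\longmapsto \xi v+\eta w
\]
is a chain map. This is our stabilization map. Now choose a dense open cell in $M$ containing $B$, and filter configurations by the number of points outside it. The formula does not touch those points, and each of them raises the homological degree by at least one. This reduces stability for $M$ to stability for $\R^n$.

Several ingredients are known. The filtration is Segal's \cite{Seg}, and is used for open manifolds in \cite{KM15,Him}. Dense cells go back to Doyle--Hocking \cite{DH}. The chains $\xi+\eta\delta$ express a cofiber sequence of Randal-Williams \cite[Section 9]{RW}. He and Kupers--Miller \cite[Section 2]{KM16} identified the Browder bracket $[\sigma v]$ as the obstruction to stabilizing that sequence. Himes had the idea of turning a null-homology of the bracket into a chain map, with a separate ball for each map. A related surgery on cycles is sketched in \cite[Section 1.1]{KMT}.

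Himes's proof is the only earlier proof of the closed case that we know of. He writes $\Conf(M)$ as a bar construction over the configuration space of a cylinder and resolves the disk as a module. He then computes the homology of the cylinder's configuration space in order to compare his maps with the usual ones on open manifolds. Finally, he reduces to open manifolds with a semi-simplicial resolution by punctures. We need none of these steps. We also avoid the handle decompositions and Poincar\'e duality in his proof of the open case. Apart from basic singular homology, our inputs are the classical results of Cohen and McDuff on $\R^n$.

\subsection{Outline}
Section~\ref{sec:disk} treats $\R^n$. Section~\ref{sec:global} carries the result over to any manifold equipped with locally defined stabilization maps. Sections~\ref{sec:open} and~\ref{sec:closed} supply these maps for open and closed manifolds. Section~\ref{sec:limits} contains the counterexamples.

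\section{Stability for the Configuration Space of a Disk}\label{sec:disk}

Put $H_{i,k}=H_i(\Conf_k(\R^n))$. We call $i$ the \emph{degree}, $k$ the \emph{weight}, and $(i,k)$ the \emph{bidegree}. These groups are finitely generated. Placing configurations in two disjoint round balls makes $H=\bigoplus H_{i,k}$ a graded commutative ring.

\begin{theorem}[{Cohen \cite[Part III, Theorem 3.1 and Appendix]{CLM}}]\label{thm:cohen}
Let $R=\F_p$.
\begin{enumerate}
\item If $p=2$, then $H$ is polynomial on classes $Q_{i_1}\cdots Q_{i_m}e$ with $m\geq0$ and $1\leq i_1\leq\dots\leq i_m\leq n-1$, of bidegree $(i_1+2i_2+\dots+2^{m-1}i_m,\,2^m)$.
\item If $p$ is odd and $n=2$, then $H=\F_p[e,y_1,y_2,\dots]\otimes\Lambda[z_0,z_1,\dots]$. Here $z_m$ has bidegree $(2p^m-1,2p^m)$ and $y_m$ is the Bockstein of $z_m$.
\item If $p$ is odd and $n\geq3$, then $H$ is free graded commutative on $e$ and on classes whose degree is at least their weight.
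\end{enumerate}
\end{theorem}

For this form of (3), see the proof of \cite[Proposition 3.3]{KM15}. Multiplication by $e$ is injective on $H$. Over $\F_p$ this follows from the theorem, and over $\Z$ it is due to McDuff \cite[p.~103]{McD}.

For the rest of the paper we work in one of two cases. In each, $z\in H$ has bidegree $(a,b)$, and $\ell$ is an affine function of slope $s<1$.
\begin{description}
\item[Case I] $R=\Z$, or $R=\F_2$, or $R=\F_p$ and $n\geq3$. The class $z$ is the half twist, $(a,b)=(1,2)$, and $q=1$. We put $s=2/3$ if $R=\Z$ and $n=2$, and $s=3/4$ otherwise. We put $\ell(k)=sk$.
\item[Case II] $n=2$ and $R=\F_p$ with $p$ odd. The class $z$ is $y_1$, $(a,b)=(2p-2,2p)$, and $q$ is $1$ or $p$. We put $s=1-p^{-2}$ and $\ell(k)=g_p(k-q+1)$.
\end{description}

Let $\Hb=H/(e^q)$. A \emph{cone of $z$} is the mapping cone $T$ of any chain map that induces multiplication by $z$ on $\Hb$. There is an exact sequence
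\begin{equation}\label{eq:ses}
0\to(\coker z)_{j,k}\to H_{j,k}(T)\to(\ker z)_{j-a-1,\,k-b}\to0,
\end{equation}
so all cones of $z$ have vanishing homology in the same bidegrees.

\begin{proposition}\label{prop:disk}
\hfill
\begin{enumerate}
\item If $T$ is a cone of $z$, then $H_{j,k}(T)=0$ for $j<\ell(k)$.
\item In Case I, $\Hb_{i,k}=0$ if $k$ is odd and $i<k$.
\item In Case I, multiplication by $z$ is injective on $\Hb_{i,k}$ if $i<sk$ and $(i,k)$ is not exceptional.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) In Case II, $H_*(T)=H/(e^q,y_1)$. The additive quantity $s\cdot\text{weight}-\text{degree}$ equals $s$ on $e$, equals $1-2/p^2$ on $z_0$, equals $1-2/p$ on $z_1$, and is at most $0$ on $y_m$ and $z_m$ for $m\geq2$. On a nonzero monomial of weight $k$ it is therefore at most
\[
(q-1)s+2-2/p-2/p^2=sk-\ell(k).
\]

In Case I, we may take for $T$ the cone of the map $t_z$ of Section~\ref{sub:secondary}, with $M=\R^n$. Its formation commutes with reduction mod $p$. By finite generation and universal coefficients, the following three calculations suffice.
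\begin{itemize}
\item Over $\F_2$, we have $z=Q_1e$. So $H_*(T)$ is polynomial on the generators other than $e$ and $Q_1e$. Each of these has degree at least $3/4$ of its weight.
\item Over $\F_p$ with $p$ odd and $n\geq3$, we have $\Hb_{j,k}=0$ for $j<k$. By \eqref{eq:ses}, the same holds for $H_{j,k}(T)$.
\item Over $\F_p$ with $p$ odd and $n=2$, the class $z$ is a unit times $z_0$. So $\coker z=H/(e,z_0)$, which vanishes for $j<2k/3$. Also $\ker z=z_0\cdot\coker z$ contributes to $H_*(T)$ a copy of $\coker z$ shifted by the bidegree $(3,4)$. Hence $H_{j,k}(T)=0$ for $j<2k/3$.
\end{itemize}

(2) Since $\Hb$ is the homology of the cone of $t_e$, it again suffices to work over each $\F_p$. If $p=2$ or $n=2$, all generators of $\Hb$ have even weight. Otherwise $\Hb_{i,k}=0$ whenever $i<k$.

(3) Over $\F_2$, the class $z$ is a polynomial generator. Over $\F_p$ with $p$ odd, $\Hb_{i,k}=0$. Over $\Z$, it suffices to show that $2\Hb_{i,k}=0$, because $\Hb_{i,k}$ then injects into its mod $2$ counterpart by universal coefficients. By (1), $\Hb_{i,k}=z\Hb_{i-1,k-2}$. If $n\geq3$, we are done because $2z=0$. If $n=2$ and $3i<2k-1$, then (1) applies a second time and gives $\Hb_{i,k}=z^2\Hb_{i-2,k-4}$, while $2z^2=0$ by graded commutativity. If $n=2$ and $3i=2k-1$, then $k$ is odd because $(i,k)$ is not exceptional, and $\Hb_{i,k}=0$ by (2).
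\end{proof}

\section{From a Disk to a Manifold}\label{sec:global}

\subsection{A Dense Cell}
The following is a relative form of the theorem of Doyle--Hocking \cite{DH}.

\begin{lemma}\label{lem:dense}
Let $\varphi\colon\R^n\to M$ be an open embedding, and let $K\subset\R^n$ be a nonempty set with $\varphi(K)$ closed in $M$. Then some open embedding $\R^n\to M$ with dense image agrees with $\varphi$ on $K$.
\end{lemma}

\begin{proof}
Choose a dense sequence $m_1,m_2,\dots$ in $M$, and put $\varphi_0=\varphi$ and $K_0=K$. Suppose we have an open embedding $\varphi_{j-1}$ and a set $K_{j-1}\supset K$ for which $S=\varphi_{j-1}(K_{j-1})$ is closed. If $m_j\in S$, let $h$ be the identity of $M$. Otherwise, let $N$ be the component of $M\setminus S$ containing $m_j$. Since $M$ is connected, the closure of $N$ meets $S$, so $N$ contains a point of the open set $\varphi_{j-1}(\R^n)$. Let $h$ be a homeomorphism of $M$, compactly supported in the connected manifold $N$, that moves this point to $m_j$.

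Put $\varphi_j=h\varphi_{j-1}$. Let $K_j$ be the union of $K_{j-1}$ with a closed ball about $0$ of radius at least $j$ that contains $\varphi_j^{-1}(m_j)$. Then $\varphi_j=\varphi_{j-1}$ on $K_{j-1}$, and $\varphi_j(K_j)$ is closed. The sequence $(\varphi_j)$ is eventually constant on each ball. Its limit is an open embedding whose image contains every $m_j$.
\end{proof}

For the rest of this section, fix a dense open set $O\subset M$ identified with $\R^n$.

\subsection{Local Complexes}
For $U\subset M$, let $C(U)$ be the singular chain complex of $\Conf(U)$, graded by degree and weight. For disjoint $U$ and $V$, union of configurations and the Eilenberg--Zilber shuffle map give a chain map $C(U)\otimes C(V)\to C(U\cup V)$. This product is strictly associative, unital, and graded commutative. We need a name for the complexes obtained from such products by taking mapping cones.

\begin{definition}\label{def:local}
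Let $K\subset O$ be closed in $M$. A \textbf{local complex} $E$ supported on $K$ consists of a finite ordered list of symbols $\epsilon_\alpha$, each with a nonnegative bidegree and a closed set $J_\alpha\subset K$, together with formulas
\[
\partial\epsilon_\alpha=\sum_{\beta<\alpha}c_{\alpha\beta}\,\epsilon_\beta,
\qquad c_{\alpha\beta}\in C(J_\alpha\setminus J_\beta),
\qquad c_{\alpha\beta}=0\text{ unless }J_\beta\subset J_\alpha .
\]
For each open $U\supset K$, we require that
\[
E(U)=\bigoplus_\alpha C(U\setminus J_\alpha)\,\epsilon_\alpha,
\qquad
\partial(x\epsilon_\alpha)=(\partial x)\epsilon_\alpha+(-1)^{|x|}x\,\partial\epsilon_\alpha,
\]
be a chain complex with differential of bidegree $(-1,0)$. A \textbf{local map} between local complexes is a homogeneous map $f$ with $f\partial=\partial f$, of the form $f(x\epsilon_\alpha)=\sum_\beta xf_{\alpha\beta}\epsilon'_\beta$. Here $f_{\alpha\beta}\in C(J_\alpha\setminus J'_\beta)$, and $f_{\alpha\beta}=0$ unless $J'_\beta\subset J_\alpha$.
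\end{definition}

Taking $x=1$ shows that $\partial^2=0$ and $f\partial=\partial f$ are identities among the coefficients alone. The complex $C$ is local, with one symbol and $J=\emptyset$. If $f\colon E'\to E$ is a local map, then its cone
\[
E\oplus E',\qquad \partial(\xi,\eta)=(\partial\xi+(-1)^{|\eta|}f\eta,\ \partial\eta),
\]
is a local complex. We multiply elements of $E(U)$ on the right by chains $c\in C(M\setminus U)$, using the rule $\epsilon_\alpha c=(-1)^{|\epsilon_\alpha||c|}c\,\epsilon_\alpha$. This product satisfies the Leibniz rule.

\begin{definition}\label{def:stab}
Let $E$ be a local complex supported on $K$, and let $L\subset O\setminus K$ be closed in $M$. Let $v$ be a cycle of configurations in a round open ball contained in $L$. A \textbf{stabilization} of $E$ by $v$, located in $L$, is a local complex $E'$ supported on $K\cup L$ together with local maps $\rho,t\colon E'\to E$ such that:
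\begin{enumerate}
\item $\rho\colon E'(U)\to E(U)$ is a quasi-isomorphism for $U=O$ and for $U=M$;
\item $E'(U)$ contains $E(U\setminus L)$ as a subcomplex, and there $\rho(\xi)=\xi$ and $t(\xi)=\xi v$.
\end{enumerate}
We write $t_v=t_*\rho_*^{-1}$ for the resulting endomorphisms of $H_*(E(O))$ and $H_*(E(M))$.
\end{definition}

\subsection{The Filtration}
The next lemma is used twice: here, and again in the construction of the maps for closed manifolds.

\begin{lemma}\label{lem:excision}
Let $X\subset V\subset U\subset M$, with $X$ closed and $U,V$ open. Let $F_r(U)\subset\Conf(U)$ be the open set of configurations with at most $r$ points in $X$. Put
\[
Q=\Conf_r(V)\times\Conf(U\setminus X),\quad
P=\{(d,c)\in Q: d\cap c=\emptyset\},\quad
Z=\Conf_r(X)\times\Conf(U\setminus X).
\]
Then the inclusion and the union map
\[
(Q,Q\setminus Z)\longleftarrow(P,P\setminus Z)\longrightarrow(F_r(U),F_{r-1}(U))
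\]
induce isomorphisms on homology.
\end{lemma}

\begin{proof}
We may assume that $X\neq\emptyset$ and $r\geq1$. Choose a metric on $M$. Let $P'\subset P$ consist of those $(d,c)$ for which every point of $d$ is strictly closer to $X$ than every point of $c$. Both $P'$ and $P$ are open neighborhoods of the closed set $Z$ in $Q$. The union map is a local homeomorphism, and it is injective on $P'$ because $d$ consists of the $r$ points closest to $X$. So it identifies $P'$ with an open subset of $F_r(U)$, and it identifies $Z$ with the closed subset $F_r(U)\setminus F_{r-1}(U)$. By excision, $(P',P'\setminus Z)$ maps to each of the three pairs by a homology isomorphism.
\end{proof}

Now let $X=M\setminus O$ and $V=M\setminus K$. For a local complex $E$ supported on $K$, put
\[
F_rE=\bigoplus_\alpha C_*(F_r(M\setminus J_\alpha))\,\epsilon_\alpha\subset E(M),
\qquad \gr_rE=F_rE/F_{r-1}E.
\]
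Since $K$ misses $X$, the $F_rE$ are subcomplexes and local maps preserve them. The filtration is finite in each weight, and $F_0E=E(O)$. Let $Y_r$ be the relative chain complex $C_*(\Conf_r(V),\Conf_r(V)\setminus\Conf_r(X))$, placed in weight $r$.

\begin{lemma}\label{lem:graded}
\hfill
\begin{enumerate}
\item There is a zigzag of quasi-isomorphisms $\gr_rE\simeq Y_r\otimes E(O)$, natural for local maps.
\item $H_i(Y_r)=0$ for $i<r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $U=M\setminus J_\alpha$, the shuffle map and Lemma~\ref{lem:excision} give quasi-isomorphisms
\[
Y_r\otimes C(O\setminus J_\alpha)\to C_*(Q,Q\setminus Z)\leftarrow C_*(P,P\setminus Z)\to C_*(F_r(U),F_{r-1}(U)).
\]
Suppose $J_\beta\subset J_\alpha$. A configuration in $J_\alpha\setminus J_\beta$ misses $V$, so adding it to the coordinate $c$ maps these pairs for $J_\alpha$ to the corresponding pairs for $J_\beta$. Thus the coefficients in Definition~\ref{def:local} act on the right of all four terms, and the three maps commute with them. Sum over $\alpha$, and use the formulas of that definition on each term. We obtain three chain maps that commute with local maps. They are quasi-isomorphisms, as one sees by filtering by $\alpha$ and using the five lemma.

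(2) For $G\subset\Conf_r(V)$ open, put $h_i(G)=H_i(G,G\setminus\Conf_r(X))$. Call $G$ a \emph{box} if it consists of the configurations with one point in each of $r$ disjoint open sets $V_1,\dots,V_r\subset V$. In that case $h_*(G)$ is the homology of the product of the pairs $(V_j,V_j\cap O)$. Each of these pairs has $H_0=0$, because $O$ is dense. By the K\"unneth theorem, $h_i(G)=0$ for $i<r$.

The same then holds for finite disjoint unions of boxes, and this class of sets is closed under intersection. By induction with the Mayer--Vietoris sequence
\[
h_i(G)\oplus h_i(G')\to h_i(G\cup G')\to h_{i-1}(G\cap G'),
\]
it holds for all finite unions of such sets. Boxes cover $\Conf_r(V)$ and chains have compact support, so it holds for $G=\Conf_r(V)$.
\end{proof}

\subsection{The Stable Range}

\begin{proposition}\label{prop:range}
Suppose we are given a stabilization of $C$ by $e^q$, located in $L_1$, and let $A$ be the cone of its map $t$. Suppose we are also given a stabilization of $A$ by $z$, located in $L_2$. Then
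\[
t_z\colon H_{i,k}(A(M))\to H_{i+a,\,k+b}(A(M))
\]
has the following properties.
\begin{enumerate}
\item In Case I, it is surjective for $i\leq sk$. It is injective if $i<sk$ and $(i,k)$ is not exceptional.
\item In Case II, it is surjective for $i<\ell(k)+2-2/p$ and injective for $i<\ell(k)+1-2/p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ be the cone of $t\colon A'\to A$, and let $\pi\colon T\to A$ be the local map $(\xi,\eta)\mapsto\rho\eta$. On both $O$ and $M$ we have an exact sequence
\begin{equation}\label{eq:les}
H_{i+a+1,\,k+b}(T)\xrightarrow{\ \pi\ }H_{i,k}(A)\xrightarrow{\ t_z\ }H_{i+a,\,k+b}(A)\to H_{i+a,\,k+b}(T).
\end{equation}

\emph{Step 1: the cell.} The disjoint closed sets $L_1$ and $L_2$ do not cover $O$, so some round open ball $W\subset O$ misses both. Every class in $H_*(C(O))=H$ is represented by a cycle in $C(W)$. By Definition~\ref{def:stab}(2), $t_{e^q}$ is therefore multiplication by $e^q$, which is injective. Hence $H_*(A(O))=\Hb$, and again every class is represented in $C(W)$. For the same reason as before, $t_z$ is multiplication by $z$ on $\Hb$. So $T(O)$ is a cone of $z$.

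\emph{Step 2: a vanishing line.} Proposition~\ref{prop:disk}(1), Lemma~\ref{lem:graded}, and the K\"unneth theorem give
\begin{equation}\label{eq:line}
H_{j,k}(\gr_rT)=0\qquad\text{for}\quad j<r+\ell(k-r)=\ell(k)+r(1-s).
\end{equation}
Thus $H_{j,k}(T(M))=0$ for $j<\ell(k)$. By \eqref{eq:les}, $t_z$ is surjective if $i+a<\ell(k+b)$ and injective if $i+a+1<\ell(k+b)$. This proves (2), since $\ell(k+2p)=\ell(k)+2p-2/p$. It also proves the surjectivity in (1), since $2s>1$.

\emph{Step 3: injectivity in Case I.} Let $i<sk$, with $(i,k)$ not exceptional. We must show that $\pi$ vanishes on $H_{i+2,k+2}(T(M))$. For $r\geq2$ we have $i+2<sk+2\leq s(k+2)+r(1-s)$. By \eqref{eq:line}, every class therefore comes from some $x\in H_{i+2,k+2}(F_1T)$. Since $H_0(Y_1)=0$ and $H_{j,k+1}(T(O))=0$ for $j\leq i$, the K\"unneth theorem gives
\begin{equation}\label{eq:grone}
H_{i+2,k+2}(\gr_1T)=H_1(Y_1)\otimes H_{i+1,k+1}(T(O)).
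\end{equation}
If this group is zero, then $x$ comes from $T(O)$, and $\pi x=0$ by Proposition~\ref{prop:disk}(3).

Otherwise $i+1\geq s(k+1)$, that is, $sk-i\leq1-s$. But $sk-i$ is a positive integer multiple of $1-s$, so $sk-i=1-s$. This says that $4i=3k-1$ if $s=3/4$, and that $3i=2k-1$ if $s=2/3$. As $(i,k)$ is not exceptional, $k$ is odd in both cases. Moreover $s(k-1)-(i-1)=2(1-s)$, so Proposition~\ref{prop:disk}(3) applies to $(i-1,k-1)$. Hence $\pi$ vanishes on $H_{i+1,k+1}(T(O))$, and therefore on \eqref{eq:grone}. It follows that $\pi x\in H_{i,k}(F_1A)$ comes from $H_{i,k}(F_0A)=\Hb_{i,k}$. This group is zero by Proposition~\ref{prop:disk}(2).
\end{proof}

\section{Stability for an Open Manifold}\label{sec:open}

It remains to supply stabilizations. For an open manifold, they are the usual maps in different notation.

\begin{proof}[Proof of Theorem~\ref{thm:open}]
The maps $t_e$ and $t_z$ are defined using two disjoint thickened proper rays; see \cite[Section 2]{Him} and the proof of \cite[Lemma 2.4]{KM15}. We regard the rays as the two halves of a thickened line. They may run to the same end, as they do for a U-shaped line inside a single thickened ray. Thus we have an open cell $O\subset M$, with coordinates $(x,y)\in\R\times\R^{n-1}$, in which the cylinder $\{|y|\leq2\}$ is closed in $M$. By Lemma~\ref{lem:dense}, we may take $O$ to be dense without changing this cylinder.

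Let $L_\pm=\{\pm x\geq1,\ |y|\leq1\}$. Choose a continuous $\lambda\colon\R^{n-1}\to[0,1]$ equal to $1$ for $|y|\leq1$ and to $0$ for $|y|\geq2$. For $\theta\in[0,1]$, define embeddings $h^\pm_\theta\colon M\to M$ by
\[
h^\pm_\theta(x,y)=\Bigl(\frac{x}{1+\theta\lambda(y)|x|},\ y\Bigr)\qquad\text{where }\pm x\geq0,
\]
and by the identity elsewhere. They start at the identity, they preserve $O$ and the complements of $L_+$ and $L_-$, and the image of $h^\pm_1$ misses $L_\pm$. So for $U=O$ or $M$, the inclusions of $U\setminus L_+$, $U\setminus L_-$, and $U\setminus(L_+\cup L_-)$ into $U$ induce homotopy equivalences of configuration spaces. Consequently
\[
E'(U)=E(U\setminus L),\qquad \rho(\xi)=\xi,\qquad t(\xi)=\xi v
\]
defines a stabilization, first for $(E,L,v)=(C,L_-,e)$, with cone $A$, and then for $(E,L,v)=(A,L_+,z)$.

The usual stabilization maps are $\xi\mapsto h^-_1(\xi)\,e$ and $\xi\mapsto h^+_1(\xi)\,z$. The maps $h_1^-$ and $h_1^+$ commute, and they are homotopy inverses of the two maps $\rho$. Hence $H_{i,k}(A(M))$ is the usual relative group and $t_z$ is the usual map on it. Now apply Proposition~\ref{prop:range} with $q=1$.
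\end{proof}

\section{Stabilization Maps and Stability for a Closed Manifold}\label{sec:closed}

Fix a dense cell $O\subset M$, using Lemma~\ref{lem:dense}. Let $B\subset O$ be a closed round ball with interior $V$ and center $o$, and let $B_0\subset V$ be a concentric closed ball. Choose an integral singular $n$-chain $\delta$ in $V$ representing a generator of $H_n(V,V\setminus B_0;\Z)$, and put $\sigma=\partial\delta$. We regard $\delta\in C(V)$ and $\sigma\in C(V\setminus B_0)$ as chains of weight one.

If $v$ is a cycle in $C(\operatorname{int}B_0)$, then $\sigma v$ is a cycle in $C(V)$. This defines a linear map $H_{i,k}\to H_{i+n-1,k+1}$. Up to sign, it is the Browder bracket with $e$.

\begin{proposition}\label{prop:construction}
Let $E$ be a local complex whose support misses $B$. Let $v\in C(\operatorname{int}B_0)$ be a cycle, and suppose that $\sigma v=\partial w$ with $w\in C(V)$. Then
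\begin{gather*}
E'(U)=E(U\setminus B_0)\oplus E(U\setminus B),\qquad
\partial(\xi,\eta)=(\partial\xi+(-1)^{|\eta|}\eta\sigma,\ \partial\eta),\\
\rho(\xi,\eta)=\xi+\eta\delta,\qquad t(\xi,\eta)=\xi v+\eta w
\end{gather*}
is a stabilization of $E$ by $v$, located in $B$. The second summand is shifted by the bidegree $(n,1)$.
\end{proposition}

\begin{proof}
The complex $E'$ is the cone of the local map $\eta\mapsto\eta\sigma$. We have
\[
\partial t(\xi,\eta)=(\partial\xi)v+(\partial\eta)w+(-1)^{|\eta|}\eta\sigma v=t\partial(\xi,\eta).
\]
The same calculation with $(1,\delta)$ in place of $(v,w)$ applies to $\rho$. So both are local maps, and Definition~\ref{def:stab}(2) holds on the first summand.

It remains to show that $\rho$ is a quasi-isomorphism. By filtering by the symbols of $E$, we reduce to the case where $E=C$ and $U$ is any open set containing $B$. Pushing radially away from $o$, inside a slightly larger ball, shows that
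\[
\Conf(U\setminus B)\subset\Conf(U\setminus B_0)\subset\Conf(U\setminus o)
\]
are homotopy equivalences. So $\rho$ maps the subcomplex $C(U\setminus B_0)$ quasi-isomorphically to $C(U\setminus o)$. On the quotients it induces
\[
C(U\setminus B)\to C(U)/C(U\setminus o),\qquad \eta\mapsto\pm\delta\eta .
\]
Apply Lemma~\ref{lem:excision} with $X=\{o\}$ and $r=1$, so that $F_1(U)=\Conf(U)$ and $F_0(U)=\Conf(U\setminus o)$. Our map lifts to $C_*(P,P\setminus Z)$ as $\eta\mapsto\pm\delta\times\eta$. Its image in the chains of
\[
(Q,Q\setminus Z)=(V,V\setminus o)\times\Conf(U\setminus o)
\]
is the cross product of a generator of $H_n(V,V\setminus o)$ with a quasi-isomorphism. By the K\"unneth theorem and the lemma, the map on quotients is a quasi-isomorphism. Hence so is $\rho$.
\end{proof}

We now check that $w$ exists in the cases we need. Parts (1) and (2) of the next lemma are contained in \cite[Proposition 2.5]{KM16}.

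\begin{lemma}\label{lem:bracket}
The class $[\sigma v]\in H$ is zero in each of the following cases:
\begin{enumerate}
\item $v=e$, if $R=\F_2$ or $n$ is odd;
\item $v=e^p$, if $R=\F_p$;
\item $v$ is the half twist, if $R=\F_2$ or $n$ is odd;
\item $v=y_1$, if $n=2$ and $R=\F_p$ with $p$ odd.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The class is the image of the fundamental class under the double cover $S^{n-1}\to\R P^{n-1}\simeq\Conf_2(\R^n)$. This is zero mod $2$, and it is zero integrally when $n$ is odd.

(2) In the complement of $p$ points, $\sigma$ is homologous to a sum of $p$ small spheres, one around each point. So $[\sigma e^p]=p\,e^{p-1}[\sigma e]=0$.

(3) The class lies in $H_{n,3}$. Over $\F_2$, Theorem~\ref{thm:cohen} gives $H_{n,3}=eH_{n,2}=e\,H_n(\R P^{n-1})=0$. Over $\Z$, the group $H_{n,3}$ is therefore finite of odd order. If $n$ is odd, then $2[v]=0$, so the class vanishes over $\Z$ and hence over every $\F_p$.

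(4) Since $\sigma$ is an integral cycle, $[\sigma y_1]$ is the Bockstein of $\pm[\sigma z_1]\in H_{2p,2p+1}$. By Theorem~\ref{thm:cohen}(2), every monomial of weight $2p+1$ has degree at most $2p-1$, so this group is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Part (1) is in Case I, and part (2) is in Case II with $q=p$. Choose disjoint closed round balls $L_1,L_2\subset O$. Proposition~\ref{prop:construction} and Lemma~\ref{lem:bracket} give a stabilization of $C$ by $e^q$, located in $L_1$. Its map $\rho$ is a quasi-isomorphism of bounded below free complexes, so it has a homotopy inverse. Composing this inverse with $t$ gives a chain map $C_*(\Conf_{k-q}(M))\to C_*(\Conf_k(M))$. The cone of that map is equivalent to the weight $k$ part of the cone $A(M)$ of $t$, so
\[
H_i(\Conf_k(M),\Conf_{k-q}(M))=H_{i,k}(A(M)).
\]
The same two results give a stabilization of $A$ by $z$, located in $L_2$. This defines $t_z$, and Proposition~\ref{prop:range} gives the ranges.
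\end{proof}

\begin{remark}
Suppose that $M$ is open and that $B$ lies in one of the sets $L=L_\pm$ of Section~\ref{sec:open}. The inclusion $E(M\setminus L)\subset E'(M)$ commutes with $\rho$ and $t$, and so is a quasi-isomorphism. Thus the maps of Proposition~\ref{prop:construction}, like those of Himes, agree with the usual ones on open manifolds. The proofs above do not use this fact.
\end{remark}

\section{Limits of the Stable Ranges}\label{sec:limits}

\begin{remark}[The exceptional pairs]\label{rem:exceptional}
Let $M=\R^2$ and $R=\Z$, and let $z$ be the half twist. The mod $3$ class $y_1$ is a Bockstein, so it is the reduction of an integral class $y\in H_{4,6}$. The class $2zy^m\in\Hb_{4m+1,6m+2}$ is nonzero, because it is nonzero mod $3$. It is killed by $z$, because $2z^2=0$. So $t_z$ fails to be injective at every exceptional pair, although $4m+1<\frac23(6m+2)$. Every class in $H_{1,2}$ is a multiple of $z$, so no other choice of class helps.
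\end{remark}

\begin{remark}[The range $g_p(k)$ fails for closed surfaces]\label{rem:sphere}
Let $M=S^2$ and let $O$ be the complement of a point. Lemma~\ref{lem:graded} gives an exact sequence
\[
H_{j,k}\to H_j(\Conf_k(S^2))\to H_{j-2,k-1}\to H_{j-1,k}.
\]
Take $R=\F_5$. By Theorem~\ref{thm:cohen}(2), in weights $k\leq19$ the ring $H$ is concentrated in degrees $0,1,8,9,10$. Degree $1$ occurs exactly when $k\geq2$, and degree $10$ exactly when $k\geq12$. Therefore
\[
H_4(\Conf_7(S^2))=H_3(\Conf_2(S^2))=H_{12}(\Conf_{12}(S^2))=0,\qquad H_{12}(\Conf_{17}(S^2))\neq0 .
\]
Whichever chain maps are used to define the relative groups, their long exact sequences now give
\[
H_4(\Conf_7(S^2),\Conf_2(S^2))=0,\qquad H_{12}(\Conf_{17}(S^2),\Conf_{12}(S^2))\neq0 .
\]
These are the source and target of $t_z$ for $(i,k)=(4,7)$, and $4<g_5(7)=26/5$.
\end{remark}

\begin{remark}[Sharpness of the corrected range]\label{rem:sharp}
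Keep $M=S^2$ and $O$ as above, and let $q=p$ be any odd prime. For $m\geq 0$, put $k=p+1+2p^2m$. The class $e^{p-1}z_0z_1y_2^m\in\Hb$ has weight $k+2p$ and degree $j=\ell(k+2p)$, and it is nonzero in $H_*(T(O))$. It remains nonzero in $H_*(T(S^2))$, because $T(S^2)=F_1T$ and $H_{j+1,k+2p}(\gr_1T)=H_{j-1,k+2p-1}(T(O))=0$. Its image in $H_*(A(S^2))$ is therefore not in the image of $t_z$. So surjectivity fails for $i=j-2p+2=g_p(k-p+1)+2-2/p$.
\end{remark}

\begin{thebibliography}{GKRW19}

\bibitem[CP15]{CP}
F.~Cantero and M.~Palmer, \emph{On homological stability for configuration spaces on closed background manifolds}, Doc. Math. \textbf{20} (2015), 753--805.

\bibitem[CLM76]{CLM}
F.~R. Cohen, T.~J. Lada, and J.~P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. \textbf{533}, Springer, 1976.

\bibitem[DH62]{DH}
P.~H. Doyle and J.~G. Hocking, \emph{A decomposition theorem for $n$-dimensional manifolds}, Proc. Amer. Math. Soc. \textbf{13} (1962), 469--471.

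\bibitem[GKRW19]{GKRW}
S.~Galatius, A.~Kupers, and O.~Randal-Williams, \emph{$E_2$-cells and mapping class groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{130} (2019), 1--61.

\bibitem[Him24]{Him}
Z.~Himes, \emph{Secondary homological stability for unordered configuration spaces}, Trans. Amer. Math. Soc. \textbf{377} (2024), 3173--3241. Statements and numbering refer to arXiv:2103.00672.

\bibitem[KMT21]{KMT}
B.~Knudsen, J.~Miller, and P.~Tosteson, \emph{Extremal stability for configuration spaces}, arXiv:2109.03855.

\bibitem[KM15]{KM15}
A.~Kupers and J.~Miller, \emph{Improved homological stability for configuration spaces after inverting $2$}, Homology Homotopy Appl. \textbf{17} (2015), 255--266.

\bibitem[KM16]{KM16}
A.~Kupers and J.~Miller, \emph{Sharper periodicity and stabilization maps for configuration spaces of closed manifolds}, Proc. Amer. Math. Soc. \textbf{144} (2016), 5457--5468.

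\bibitem[McD75]{McD}
D.~McDuff, \emph{Configuration spaces of positive and negative particles}, Topology \textbf{14} (1975), 91--107.

\bibitem[Nag15]{Nag}
R.~Nagpal, \emph{FI-modules and the cohomology of modular representations of symmetric groups}, Ph.D. thesis, University of Wisconsin--Madison, 2015.

\bibitem[RW13]{RW}
O.~Randal-Williams, \emph{Homological stability for unordered configuration spaces}, Q. J. Math. \textbf{64} (2013), 303--326.

\bibitem[Seg79]{Seg}
G.~Segal, \emph{The topology of spaces of rational functions}, Acta Math. \textbf{143} (1979), 39--72.

\end{thebibliography}

\end{document}
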